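# The Five Canonical Term Models Are Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Statman's Hierarchy Theorem, the closed terms of the simply typed λ-calculus over one ground type carry exactly five non-trivial notions of observational equivalence, given by five canonical term models. Equality in the finest model is βη-conversion, and Padovani proved that equality in the coarsest is decidable. We prove that equality is decidable in the remaining three. Consequently one can decide, given closed terms $M,N:A$ and any type $B$, whether some closed term of type $A\to B$ separates them.

We also determine when finitely many observations suffice. In the three finest models a single observation, computable from $A$, separates all inequivalent closed terms of type $A$. This extends Statman's Reducibility Theorem from the finest model to two more. For observations in the Church numerals no finite family suffices in general.

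## 1. Five notions of equality

Our setting is the simply typed λ-calculus with one ground type $0$, in the notation of Westerbaan et al. [W+17]. Thus $[A_1,\dots,A_n]$ stands for $A_1\to\dots\to A_n\to0$, and $1=[0]$, $2=[1]$, $3=[2]$. For a context $\Delta$, the set $\Lambda^\Delta(A)$ consists of the terms of type $A$ with free variables in $\Delta$. The type $[\Delta]$ has the types of these variables as its components. We abbreviate "long normal form" to lnf.

Terms $M,N\in\Lambda^\Delta(A)$ are **observationally equivalent**, written $M\approx_\Delta N$, if
$$RM=_{\beta\eta}RN\qquad\text{for all }R\in\Lambda^\Delta(A\to0).$$
For closed $M$ and $N$ this says that no closed term of type $A\to[\Delta]$ separates them. The **canonical contexts** are
$$\Delta_1=c^0,d^0;\qquad \Delta_2=f^1,c^0;\qquad \Delta_3=f^1,g^1,c^0;\qquad \Delta_4=\Phi^3,c^0;\qquad \Delta_5=b^{[0,0]},c^0.$$
We write $\approx_i$ for $\approx_{\Delta_i}$. The observed values are, in this order, Booleans, numerals, words, words with binders, and binary trees. The quotients $\mathcal M_i=\Lambda^{\Delta_i}/{\approx_i}$ are the five **canonical term models** [BDS13, §3.5].

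Each of the following equations fails in the next model:
$$\begin{aligned}
\lambda fc.\,fc\ &\approx_1\ \lambda fc.\,ffc,\\
\lambda fgc.\,fgfgc\ &\approx_2\ \lambda fgc.\,fggfc,\\
\lambda\Phi c.\,\Phi\lambda g.\,g\,\Phi\lambda h.\,hgc\ &\approx_3\ \lambda\Phi c.\,\Phi\lambda g.\,g\,\Phi\lambda h.\,hhc,\\
\lambda bc.\,b(bc(bcc))(bcc)\ &\approx_4\ \lambda bc.\,b(bcc)(b(bcc)c).
\end{aligned}$$
They are verified in [W+17, §3], each by its own calculation, with a method that goes back to Dekkers [Dek88].

Is there an algorithm for all such equations? For $\mathcal M_5$ one compares normal forms. For $\mathcal M_1$ the question was raised by Statman and answered by Padovani [Pad96]. To our knowledge it has remained open for the other three models, where the quantifier over $R$ ranges over infinitely many inequivalent observers.

### 1.1. Decidability Theorem

**Theorem 1.1.** *Equality in each of $\mathcal M_1,\dots,\mathcal M_5$ is decidable. Moreover, there is an algorithm that decides $M\approx_\Delta N$, given any context $\Delta$ and closed terms $M,N$.*

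**Definition 1.2.** A **test set** for a type $A$ in $\mathcal M_i$ is a set $\mathcal R$ of closed terms of type $A\to[\Delta_i]$ such that, for all closed $M,N:A$,
$$M\approx_iN\iff RM=_{\beta\eta}RN\ \text{ for all }R\in\mathcal R.$$

**Theorem 1.3.**

1. *In $\mathcal M_3$, $\mathcal M_4$ and $\mathcal M_5$ every type $A$ has a one-element test set, and in $\mathcal M_1$ it has a finite one. These can be computed from $A$.*
2. *In $\mathcal M_2$ the type $(\mathsf{Nat}\to\mathsf{Nat})\to\mathsf{Nat}$, where $\mathsf{Nat}=[1,0]$, has no finite test set.*

### 1.2. Structure of the proof

Write $A\le_{\beta\eta}B$ if some closed term of type $A\to B$ is injective on closed terms modulo βη. We use three known results.

* **Hierarchy Theorem** [Sta80, W+17]. Every type is $\le_{\beta\eta}$-equivalent to one of $[0^k]$ $(k\ge0)$, $[\Delta_2],\dots,[\Delta_5]$, and one can compute to which.
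* **The minimal model** [Pad96]. The relation $\approx_1$ is decidable, and at each type a finite list of representatives of its classes can be computed.
* **The maximal model** [Sta80; BDS13, §§3.4–3.5]. The relation $\approx_5$ is βη-equality. Also $A\le_{\beta\eta}[\Delta_5]$ for every $A$, by a term computable from $A$ (the Reducibility Theorem).

*Proof of Theorems 1.1 and 1.3.* The claims about $\mathcal M_1$ and $\mathcal M_5$ follow from the quoted results. In $\mathcal M_1$ one tests a term by applying it to all tuples of representatives (see Corollary 2.5). The claims about $\mathcal M_3$ and $\mathcal M_4$ are Propositions 4.2 and 4.3. Those about $\mathcal M_2$ are Corollary 5.5 and Proposition 5.6.

It remains to treat closed terms and an arbitrary $\Delta$. If $[\Delta]\le_{\beta\eta}[\Delta']$, then $M\approx_{\Delta'}N$ implies $M\approx_\Delta N$, by composing observers with the injection. So the Hierarchy Theorem leaves only the types $[0^k]$. For $k\le1$ there is at most one closed inhabitant, and nothing is separated. For $k\ge2$ we obtain $\approx_1$, since $[0,0]\le_{\beta\eta}[0^k]$ and any two projections are separated by a term $[0^k]\to[0,0]$. ∎

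The main step is Theorem 3.3. It shows that, although there are infinitely many observers, they have only finitely many *shapes*. The rest of an observer is carried by higher-order parameters that affect its output but not its flow of control. Section 2 provides a language for these parameters. In Sections 4 and 5 we eliminate the quantifier over them.

## 2. Weights and exits

We regard a unary variable as an instruction to print a letter. It will be essential that printing can be undone, so outputs are taken in a group.

**Definition 2.1.** Add a second atomic type $\mathsf w$. Types built from $\mathsf w$ alone are **weight types**, and types built from $0$ alone are **ordinary**. Add the group constants $e$, $\cdot$, ${}^{-1}$ on $\mathsf w$, an infix constant $\triangleright:\mathsf w\to0\to0$, and, for each list $\vec\sigma$ of weight types and each $n\ge0$, a constant
$$\mathsf{ask}:(\vec\sigma\to0^n\to0)\to\vec\sigma\to((\vec\sigma\to\mathsf w)\to0)^n\to0 .$$
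Here $A^n\to B$ means $A\to\dots\to A\to B$ with $n$ copies of $A$.

**Conversion**, written $\leftrightarrow$, is the congruence generated by βη, the monoid laws, the laws $e\triangleright t\leftrightarrow t$ and $(p\cdot p')\triangleright t\leftrightarrow p\triangleright(p'\triangleright t)$, and
$$\mathsf{ask}\,(\lambda\vec\pi\vec z.\,o\vec\pi\triangleright z_i)\,\vec p\,k_1\cdots k_n\ \leftrightarrow\ o\vec p\triangleright k_i\,o,\tag{1}$$
$$\mathsf{ask}\,(\lambda\vec\pi\vec z.\,u\vec\pi)\,\vec p\,k_1\cdots k_n\ \leftrightarrow\ u\vec p,\tag{2}$$
where $\vec\pi,\vec z$ are not free in $o$ or $u$.

A **weight term** is a term all of whose subterms have weight types. A term is **positive** if it does not contain ${}^{-1}$. A type is **basic** if all its argument types are weight types; it may end in $\mathsf w$ or in $0$. A term is **basic** if its free variables have basic types.

Thus $\mathsf{ask}$ runs a computation with parameters $\vec p$ and $n$ exits. If the $i$-th exit is taken, it continues with $k_i$, which receives the output as a function of the parameters. We use two interpretations of this language.

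*The standard model.* Fix a non-trivial group $G$. Take the full set-theoretic type structure in which both atoms denote $G$, and let $\triangleright$ be multiplication. The functions displayed as first arguments in (1) and (2) fall into disjoint classes, and in (1) the function determines $o$ and $i$. So $\mathsf{ask}$ can be defined by cases to satisfy both laws. In Sections 2 and 3, an equation $s=t$ between terms means that they agree in this model under every valuation. Convertible terms are equal.

*The translation.* An ordinary term $t^*$ is obtained from $t$ by replacing $\mathsf w$ with $1$, $e$ with the identity, multiplication with composition, $\triangleright$ with application, and $\mathsf{ask}$ with
$$\lambda Q\,\vec p\,\vec k.\ Q\,\vec p\,(k_1Q')\cdots(k_nQ'),\qquad\text{where } Q'\equiv\lambda\vec\pi z.\,Q\,\vec\pi\,z\cdots z .$$
No conversion law mentions ${}^{-1}$, so we may translate it as the identity. Inspection of the laws shows that $s\leftrightarrow t$ implies $s^*=_{\beta\eta}t^*$.

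**Lemma 2.2.**

1. *Every basic term $t:0$ can be effectively converted to the form $p\triangleright y\vec a$, where $y$ is a variable and $p,\vec a$ are weight terms. No free variables are introduced, and positivity is preserved.*
2. *Let the free variables of $t:0$ be of basic type, except possibly for some variables $\vec h$ whose types end in $0$. Let $\bar t$ result from replacing each $h$ by $\lambda\vec v.\,z$, where $z^0$ is fresh. Then $\bar t\leftrightarrow p\triangleright y\vec a$ as in the first part, and if $y\ne z$, then also $t\leftrightarrow p\triangleright y\vec a$.*

*Proof.* We prove the second statement, which contains the first, by induction on the lnf of $t$. Its subterms of weight type are weight terms, since their heads are weight variables or group constants.

If the head of $t$ is one of $\vec h$, then $\bar t\leftrightarrow e\triangleright z$. If it is another variable, then $t\leftrightarrow e\triangleright t$ has the required form. If it is $\triangleright$, apply the induction hypothesis and multiply the two weights. There remains
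$$t\equiv\mathsf{ask}\,(\lambda\vec\pi\vec z.\,t_0)\,\vec p\,(\lambda o.\,t_1)\cdots(\lambda o.\,t_n).$$
The displayed bound variables have basic types, so by induction $\bar t_j\leftrightarrow r_j\triangleright y_j\vec a_j$. If $y_0$ is not among $\vec z$, then (2) converts $\bar t$ to $(r_0\triangleright y_0\vec a_0)[\vec\pi:=\vec p]$. If $y_0$ is $z_i$, then (1) converts $\bar t$ to
$$r_0[\vec\pi:=\vec p]\ \triangleright\ (r_i\triangleright y_i\vec a_i)[o:=\lambda\vec\pi.\,r_0].$$
If the resulting variable $y$ is not $z$, then none of the $y_j$ that were used is $z$. In that case the same conversion applies to $t$. ∎

We call $y$ the **exit** of the basic term $t$. Equal terms have the same exit, because $G$ is non-trivial. Below, filling a hole of a term may capture variables.

**Corollary 2.3.** *Let $C$ be a term of type $0$ with holes of type $0$, and let $z$ be fresh. If $C[z,\dots,z]$ is basic and its exit is not $z$, then $C[s_1,\dots,s_n]=C[z,\dots,z]$ for all terms $s_i$.*

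*Proof.* Let $\vec v_i$ list the variables bound at the $i$-th hole, and take fresh $h_i$. By Lemma 2.2, $C[h_1\vec v_1,\dots,h_n\vec v_n]\leftrightarrow C[z,\dots,z]$. Substitute $\lambda\vec v_i.\,s_i$ for $h_i$. ∎

We also need the familiar context lemma (cf. [Mil77]), in a form that covers several calculi.

**Lemma 2.4.** *Consider the terms whose constants and free variables lie in a given set of symbols. Let $\sqsubseteq$ be a preorder on those of atomic type that contains βη-equality. Extend it by putting $F\sqsubseteq F'$ if $F\vec P\sqsubseteq F'\vec P$ for all argument tuples $\vec P$. Let $\sim$ be the logical relation that agrees with $\sqsubseteq$ at atomic types. If $s\sim s$ for every symbol $s$, then $\sim$ and $\sqsubseteq$ coincide. In particular application is monotone.*

*Proof.* By the fundamental lemma of logical relations, $P\sim P$ for all terms. So $F\sim F'$ implies $F\sqsubseteq F'$. Conversely, if $F\sqsubseteq F'$ and $\vec P\sim\vec P'$, then $F\vec P\sqsubseteq F\vec P'\sqsubseteq F'\vec P'$. ∎

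For a symbol with atomic argument types, $s\sim s$ just says that $s$ is monotone. For basic terms, write $F\simeq F'$ if $F\vec P=F'\vec P$ for all basic argument tuples $\vec P$.

**Corollary 2.5.**

1. *For $i\le3$ we have $M\approx_iN$ iff $M\vec P=_{\beta\eta}N\vec P$ for all argument tuples $\vec P$ over $\Delta_i$.*
2. *Application of basic terms preserves $\simeq$.*

*Proof.* The first part is immediate from Lemma 2.4. For the second, take as symbols the constants and all variables of basic type.

Call a type *flat* if its argument types are basic. Basic types are flat. By induction, $\sim$ is equality at flat types. Indeed, $F\sim F'$ gives $F\vec v=F'\vec v$ for fresh variables $\vec v$, and so $F=F'$. The converse holds because related arguments are equal. Every symbol has flat argument types, and is therefore related to itself. ∎

## 3. Calculus of queries

### 3.1. Trees and templates

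**Definition 3.1.** The following notions are defined together, by induction on ordinary types.

1. A **query** for a variable $x:[B_1,\dots,B_k]$ is a term
$$q\equiv\lambda\vec\pi\,z_1\cdots z_n.\ x\,T_1\cdots T_k .$$
Here $T_j$ is a template of type $B_j$, and the $T_j$ have disjoint free variables. Those of weight type are listed in $\vec\pi$ and those of type $0$ in $\vec z$, in a fixed order. Each query has its own **cost variable** $o_q$, typed so that $o_q\vec\pi:\mathsf w$.
2. A **tree** over an ordinary context $\Gamma$ is a term generated by
$$t\ ::=\ p\triangleright z\ \mid\ p\triangleright\mathsf{ask}\ q\ \vec p\ (\lambda o_q.\,t_1)\cdots(\lambda o_q.\,t_n)$$
in which no query occurs twice on a branch. Here $q$ is a query for a variable of $\Gamma$, the terms $p,\vec p$ are weight terms, and $z^0$ is a variable outside $\Gamma$.
3. A tree is **generic** if its leaves carry distinct variables $z$ and each of its weights $p,p_j$ has the form $\pi\vec o$. Here $\vec o$ lists the cost variables bound above that weight, and $\pi$ is a variable occurring nowhere else.
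4. A **template** of type $[\Gamma]$ is a term $\lambda\Gamma.\,t$, where $t$ is a generic tree over $\Gamma$.

By induction, each type has finitely many templates up to renaming, and they can be computed. Indeed, there are finitely many queries over $\Gamma$, and their number bounds the depth of a tree. Templates are positive and basic.

Every tree is, up to β, a substitution instance of a generic one: a weight $p$ is obtained by putting $\pi:=\lambda\vec o.\,p$. When $t$ is a tree, we also regard $p\triangleright t$ as a tree, by multiplying $p$ into the weight at its root.

### 3.2. Every term is a tree

In this subsection $\Delta$ consists of variables of types $0$ and $1$. We call the latter **letters** and give them type $\mathsf w$, reading $f\,t$ as $f\triangleright t$. The translation $(-)^*$ undoes this reading.

An **environment** $\theta$ for $\Gamma$ substitutes basic terms for the variables of $\Gamma$. By Lemma 2.2, each query $q$ over $\Gamma$ does exactly one of two things under $\theta$:

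* it **answers** $i$ with **cost** $o$, meaning that $q\theta=\lambda\vec\pi\vec z.\,o\vec\pi\triangleright z_i$ for a weight term $o$; or
* it **aborts**, meaning that $q\theta=\lambda\vec\pi\vec z.\,u\vec\pi$ for a basic term $u$.

We extend $\theta$ by sending $o_q$ to the cost of $q$ whenever $q$ answers.

A **record** $K$ is a partial function assigning answers to queries over $\Gamma$. An environment **fits** $K$ if every $q\in\operatorname{dom}K$ answers $K(q)$. A **$K$-tree** is a tree over $\Gamma$ that uses no query from $\operatorname{dom}K$, and whose free variables lie in $\Delta,\Gamma$ or are cost variables of queries in $\operatorname{dom}K$.

Inverses allow us to ask a query and then cancel its output.

**Lemma 3.2.** *Let $K$ be a record and $q$ a query. Let $p,\vec p$ be weight terms whose free variables are allowed in $K$-trees. For each answer $i$ to $q$ compatible with $K$, let $t_i$ be a $(K,q\mapsto i)$-tree. Then there is a $K$-tree $\operatorname{try}_K(p,q,\vec p,(t_i)_i)$ which, under any environment that fits $K$, equals $t_i$ if $q$ answers $i$, and equals $p\triangleright q\,\vec p\,\vec z$ if $q$ aborts.*

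*Proof.* If $q\in\operatorname{dom}K$, take $t_{K(q)}$. Otherwise take $p\triangleright\mathsf{ask}\,q\,\vec p\,k_1\cdots k_n$ with
$$k_i\equiv\lambda o_q.\,(p\cdot o_q\vec p)^{-1}\triangleright t_i,$$
and use (1) and (2). ∎

**Theorem 3.3.** *For every ordinary term $t\in\Lambda^{\Delta,\Gamma}(0)$ there is a tree $\hat t$ over $\Gamma$, with free variables in $\Delta,\Gamma$, such that $t\theta=\hat t\theta$ for every environment $\theta$.*

*Proof.* We use induction on the lnf of $t$, for all $\Gamma$ at once. If $t$ is a variable of $\Delta$, take $e\triangleright t$. If $t\equiv f\,t_1$ for a letter $f$, take $f\triangleright\hat t_1$. Otherwise
$$t\equiv x\,(\lambda\Gamma_1.\,t_1)\cdots(\lambda\Gamma_k.\,t_k)\qquad\text{with }x\text{ in }\Gamma.$$
By induction we have trees $\hat t_j$ over $\Gamma,\Gamma_j$. By Corollary 2.5 we may replace each $t_j$ by $\hat t_j$ without changing $t\theta$. Call a query in these trees *outer* if its head variable belongs to $\Gamma$.

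For every record $K$ over $\Gamma$ we construct a $K$-tree $t_K$ that equals $t$ under all environments fitting $K$. The empty record then gives $\hat t$. There are finitely many queries over $\Gamma$, so we may assume that $t_{K'}$ is available for all $K'$ properly extending $K$.

*Step 1: forming a query.* In the trees $\hat t_j$, replace every node
$$p\triangleright\mathsf{ask}\ q'\,\vec r\,(\lambda o_{q'}.\,t'_1)\cdots(\lambda o_{q'}.\,t'_m)\qquad\text{with }q'\in\operatorname{dom}K$$
by $(p\cdot o_{q'}\vec r)\triangleright t'_{K(q')}$. By (1), this changes nothing under environments that fit $K$.

Now cut each branch at its first subterm $\mathsf{ask}\,q'\,\vec r\,\vec k$ with $q'$ outer, or at its leaf variable if there is no such subterm. This writes our term as $C[s_1,\dots,s_n]$. Each $s_i$ is either a variable of $\Delta$, or of the form $\mathsf{ask}\,q'\,\vec r\,\vec k$ with $q'$ outer and not in $\operatorname{dom}K$.

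Filling the holes with fresh variables $\vec z$ leaves trees over the contexts $\Gamma_j$. Hence, with a suitable numbering of the holes,
$$C[z_1,\dots,z_n]=_\beta q\,\vec p\,\vec z$$
for a query $q$ for $x$ and weight terms $\vec p$ whose free variables are allowed in $K$-trees. If $\theta$ fits $K$ and $q$ aborts, then Corollary 2.3 gives
$$t\theta=(q\,\vec p\,\vec z)\theta.\tag{3}$$

*Step 2: recovering the local costs.* Fix a hole $i$, and let $\vec o=o_1,\dots,o_m$ be the cost variables that $C$ binds there. The term $s_i$ may depend on them. We show that their values can be computed from $o_q$.

One entry $\lambda\vec o.\,p$ of $\vec p$ gives the weight immediately in front of hole $i$. For fresh variables $\vec v$ with $o_l\vec v:\mathsf w$, let $\vec p^{\,l,\vec v}$ be $\vec p$ with this entry changed to $\lambda\vec o.\,p\cdot o_l\vec v$. Put
$$D_l\ \equiv\ \lambda\vec v.\ (o_q\,\vec p)^{-1}\cdot o_q\,\vec p^{\,l,\vec v}.$$
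Suppose that $\theta$ fits $K$ and that $q$ answers $i$. We read the terms in the rest of this step under $\theta$. For a fresh variable $h$, necessarily of basic type, we claim that
$$C[\dots,h\vec o,\dots]\ =\ o_q\vec p\ \triangleright\ h\vec D,\tag{4}$$
where $h\vec o$ stands in hole $i$ and the other holes are filled arbitrarily.

First fill the other holes with a fresh variable $z$, and apply Lemma 2.2. Substituting $\lambda\vec o.\,z_i$ for $h$ yields $o_q\vec p\triangleright z_i$. So the exit is $h$, and the term equals $o_q\vec p\triangleright h\vec a$ for some weight terms $\vec a$. By Corollary 2.3 this remains true for any filling of the other holes. Fill them with the $z_j$ and substitute $\lambda\vec o.\,o_l\vec v\triangleright z_i$ for $h$. We obtain
$$o_q\,\vec p^{\,l,\vec v}\triangleright z_i\ =\ (o_q\vec p\cdot a_l\vec v)\triangleright z_i .$$
Cancelling in $G$ gives $a_l=D_l$, which proves (4).

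*Step 3: assembling the tree.* For each answer $i$ to $q$ compatible with $K$, put $K_i=(K,q\mapsto i)$. We define a $K_i$-tree $t^i$ that equals $t$ under all environments fitting $K_i$.

If $s_i$ is a variable $y$, take $t^i\equiv o_q\vec p\triangleright y$. This is correct by (4) with $h:=\lambda\vec o.\,y$.

If $s_i\equiv\mathsf{ask}\,q'\,\vec r\,\vec k$, take
$$t^i\ \equiv\ \operatorname{try}_{K_i}\big(o_q\vec p,\ q',\ \vec r\,[\vec o:=\vec D],\ (t_{K_i,\,q'\mapsto j})_j\big).$$
The records used here properly extend $K$, since $q'\notin\operatorname{dom}K$. If $q'$ answers, then $t^i$ is correct by the assumption on these records. If $q'$ aborts, say $q'\theta=\lambda\vec\pi\vec z.\,u\vec\pi$, then under $\theta$ we have $s_i=u\vec r$ by (2). The only variables bound by $C$ that occur in $u\vec r$ are among $\vec o$. So (4) with $h:=\lambda\vec o.\,u\vec r$ shows that $t$ equals $o_q\vec p\triangleright u\,\vec r\,[\vec o:=\vec D]$. This is the value of $t^i$.

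Finally put $t_K\equiv\operatorname{try}_K(e,q,\vec p,(t^i)_i)$. It is correct by (3) if $q$ aborts, and by the choice of the $t^i$ if $q$ answers. ∎

**Corollary 3.4.** *For every ordinary $P\in\Lambda^\Delta(A)$ there is a template $T$ with $P\simeq T[\vec\pi:=\vec p,\ \vec z:=\vec y]$. Here $\vec p$ are weight terms whose free variables are letters, and $\vec y$ are variables of $\Delta$.*

*Proof.* Write $P\equiv\lambda\Gamma.\,t$, and express $\hat t$ as an instance of a generic tree. ∎

### 3.3. From observers to weights

Let $\Delta$ be $\Delta_2$ or $\Delta_3$, and let $G$ be the free group on its letters. Take $M\in\Lambda^\Delta(A)$ and a query $q$ for a variable $m^A$. By Lemma 2.2 we can compute a positive weight term $M_q$ such that
$$q[m:=M]\ \vec\pi\ c\cdots c\ \leftrightarrow\ M_q\triangleright c.\tag{5}$$
Its free variables are among $\vec\pi$ and the letters occurring in $M$. We abbreviate $M_q[\vec\pi:=\vec p]$ to $M_q[\vec p]$. If $\vec p$ are weight terms over the letters, this term has a value in $G$.

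**Lemma 3.5.** *Let $M,N\in\Lambda^\Delta(A)$.*

1. *If $M_q[\vec p]$ and $N_q[\vec p]$ have the same value for all $q$ and all weight terms $\vec p$ over the letters, then $M\approx_\Delta N$.*
2. *If $M\approx_\Delta N$, then they have the same value for all $q$ and all positive $\vec p$ over the letters.*

*Proof.* Let $\vec P$ be an argument tuple over $\Delta$. By Corollaries 3.4 and 2.5 there are $q$ and $\vec p$ with $M\vec P=M_q[\vec p]\triangleright c$ and $N\vec P=N_q[\vec p]\triangleright c$. The βη-normal forms of $M\vec P$ and $N\vec P$ are words applied to $c$, and distinct words are distinct in $G$. The first part follows by Corollary 2.5.

For positive $\vec p$, the terms $M_q[\vec p]$ and $N_q[\vec p]$ convert to words $u$ and $u'$. Instantiate the templates in $q$ with $\vec p$ and $c$, and translate them by $(-)^*$. This gives ordinary arguments $\vec P$ with $M\vec P=_{\beta\eta}uc$ and $N\vec P=_{\beta\eta}u'c$. The second part follows. ∎

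## 4. Equality in $\mathcal M_3$ and $\mathcal M_4$

### 4.1. Ad $\mathcal M_3$

With several letters available, the parameters can print the syntax of the term they occur in. To print a binder we evaluate its body twice, with different names for the bound variables. This device comes from the proof of the Reducibility Theorem; see [W+17, §4.2].

**Lemma 4.1.** *Given weight variables $\vec\pi$, one can compute positive weight terms $\vec p$ over finitely many new letters with the following property. If $r,r':\mathsf w$ are positive weight terms with free variables among $\vec\pi,f,g$, and $r[\vec p]$ and $r'[\vec p]$ give the same word, then $r\leftrightarrow r'$.*

*Proof.* The new letters are two brackets $\langle$ and $\rangle$, a name for each variable in $\vec\pi$, and names $\alpha_j,\beta_j$. Here $j$ runs up to the largest arity of a subtype of the types of $\vec\pi$. For each such subtype $\tau$, of arity $k$, and each name $a$, define by induction on $\tau$
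$$\begin{aligned}
{\uparrow_\tau}a&\equiv\lambda v_1\cdots v_k.\ \langle\,a\ ({\downarrow}v_1)\cdots({\downarrow}v_k)\,\rangle,\\
{\downarrow_\tau}F&\equiv\langle\,F({\uparrow}\alpha_1)\cdots({\uparrow}\alpha_k)\,\rangle\ \langle\,F({\uparrow}\beta_1)\cdots({\uparrow}\beta_k)\,\rangle .
\end{aligned}$$
Adjacent terms of type $\mathsf w$ are multiplied.

A *naming* $\nu$ assigns names to the variables in scope, other than $f$ and $g$. Let $r^\nu$ be the word obtained from $r$ by substituting ${\uparrow}\nu(x)$ for each $x$.

Up to conversion, $r$ is a possibly empty product of factors $f$, $g$ and $x(\lambda\vec v_1.r_1)\cdots(\lambda\vec v_k.r_k)$, where the $r_j$ again have this form. A factor of the last kind contributes the well-bracketed word
$$\langle\ \nu(x)\ \langle r_1^{\nu\alpha}\rangle\langle r_1^{\nu\beta}\rangle\cdots\langle r_k^{\nu\alpha}\rangle\langle r_k^{\nu\beta}\rangle\ \rangle .$$
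Here $\nu\alpha$ and $\nu\beta$ extend $\nu$ by naming the bound variables $\alpha_1,\alpha_2,\dots$ and $\beta_1,\beta_2,\dots$ respectively.

Call a non-empty set $\mathcal N$ of namings *separating* if any two variables in scope get different names under some member of $\mathcal N$. Let $r$ and $r'$ be in the above form. We show by induction on $r$ that if $r^\nu=r'^\nu$ for all $\nu$ in a separating set, then $r\equiv r'$.

The brackets match the factors of $r$ and $r'$ in order. Matching factors have the same head, since $\mathcal N$ is separating. Their corresponding bodies agree under all $\nu\alpha$ and $\nu\beta$. These namings are again separating: two new variables get different $\alpha$'s, and the name of an old variable cannot be both $\alpha_j$ and $\beta_j$. So the induction hypothesis applies.

Now let $\vec p$ be given by the single naming that assigns to each $\pi$ its own name. ∎

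For each query $q$ for $m^A$, let $\vec p_q$ be the terms that this lemma provides for its parameters.

**Proposition 4.2.** *For $M,N\in\Lambda^{\Delta_3}(A)$ we have $M\approx_3N$ iff $M_q[\vec p_q]$ and $N_q[\vec p_q]$ give the same word for every $q$. Hence $\approx_3$ is decidable. Moreover, a one-element test set for $A$ can be computed.*

*Proof.* If all these words agree, then $M_q\leftrightarrow N_q$ for all $q$, and Lemma 3.5(1) gives $M\approx_3N$.

Suppose they differ for some $q$. Choose $n$ larger than both lengths, and replace the $j$-th new letter by $gf^{n+j}g$. The original words can be read back from the runs of more than $n$ letters $f$, so the resulting words still differ. By Lemma 3.5(2), $M\not\approx_3N$.

For the test set, take one more letter $\#$ and put $U_q\equiv\lambda z.\,\#\triangleright q\,\vec p_q\,z\cdots z$. Let $q_1,\dots,q_s$ be all the queries for $m^A$. In $U_{q_1}(\cdots(U_{q_s}c))$, replace the $j$-th new letter by $gf^jg$, translate by $(-)^*$, and abstract over $m,f,g,c$. Call the result $R$.

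If $M$ is closed, then $f$ and $g$ do not occur in $M_q$, and (5) holds with any term in place of $c$. So $RM$ is the encoding, in a prefix code, of the word
$$\#\,M_{q_1}[\vec p_{q_1}]\ \cdots\ \#\,M_{q_s}[\vec p_{q_s}].$$
By the first part, $\{R\}$ is a test set. ∎

### 4.2. Ad $\mathcal M_4$

An observer with access to $\Phi$ can give every variable a fresh name. We show that it therefore detects any difference that a computation can reach.

Let $M,N\in\Lambda^{\Phi,c}(A)$ be in lnf. Comparing them from the root, write
$$M\equiv C[s_1,\dots,s_n],\qquad N\equiv C[s'_1,\dots,s'_n],$$
where $s_i$ and $s'_i$ have type $0$ and different heads. Write $C[z]$ for $C[z,\dots,z]$, and $X^\circ$ for $X[\Phi:=\lambda F.\,F(\lambda z.z)]$.

For a query $q$ for $m^A$, substitute $\lambda\vec v.\,e$ for each parameter and $c$ for each leaf variable of its templates. Translating by $(-)^*$ gives an argument tuple $\vec P_q$ over $c$.

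**Proposition 4.3.** *The following are equivalent:*

1. $M\approx_4N$;
2. *$C[d]^\circ\vec P_q=_{\beta\eta}c$ for every query $q$ for $m^A$;*
3. *$C[d]^\circ\vec P=_{\beta\eta}c$ for every argument tuple $\vec P$ over $c$.*

*Hence $\approx_4$ is decidable. Moreover, a one-element test set for $A$ can be computed.*

*Proof.* (2)⇒(3). Put $X\equiv C[d]^\circ$. Given $\vec P$, Corollaries 3.4 and 2.5 yield $q$ and $\vec p$ with $X\vec P=q[m:=X]\,\vec p\,c\cdots c$. By Lemma 2.2,
$$q[m:=X]\,\vec\pi\,c\cdots c\leftrightarrow r\triangleright y$$
with $r$ positive and $y\in\{c,d\}$. Both $X\vec P$ and $X\vec P_q$ therefore have normal form $y$.

(3)⇒(1). Let $R\in\Lambda^{\Phi,c}(A\to0)$. Fill hole $i$ of $C$ with a fresh variable $h_i$ applied to all variables bound there, and call the result $H$. The lnf of $RH$ is a string of binders $\Phi\lambda g.$ and variables $g$, followed either by $c$ or by a term with some head $h_i$.

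In the first case, substituting for the $h_i$ gives $RM=_{\beta\eta}RN$.

In the second case $R^\circ C[d]^\circ=_{\beta\eta}d$, whereas $R^\circ C[c]^\circ=_{\beta\eta}c$. By Corollary 2.5, some $\vec P$ over $c,d$ separates $C[d]^\circ$ from $C[c]^\circ$. For fresh $z$, the normal form of $C[z]^\circ\vec P$ must then be $z$. Substituting $d:=c$ and afterwards $z:=d$ contradicts (3).

(1)⇒(2). For $B=[B_1,\dots,B_k]$ define $W_B:B\to B$ and $V_B:1\to B\to B$ by
$$\begin{aligned}
W_B\,m&\equiv\lambda\vec x.\ \Phi\lambda g_1.\cdots\Phi\lambda g_k.\ m\,(V_{B_1}g_1x_1)\cdots(V_{B_k}g_kx_k),\\
V_B\,g\,x&\equiv\lambda\vec y.\ g\big(x\,(W_{B_1}y_1)\cdots(W_{B_k}y_k)\big).
\end{aligned}$$
Call a bound variable a *name* if its binder is an argument of $\Phi$, and *proper* otherwise. Let $M^\dagger$ result from $M$ by two changes:

* insert $\Phi\lambda g_{x_1}.\cdots\Phi\lambda g_{x_k}.$ after each block $\lambda x_1\cdots x_k$ of proper variables;
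* replace each subterm $x\vec s$ of type $0$, with $x$ proper, by $g_x(x\vec s)$.

Then $W_AM=_{\beta\eta}M^\dagger$. Indeed, let $\sigma$ substitute $Vg_xx$ for each proper variable $x$ in scope. A simultaneous induction gives $t\sigma=_{\beta\eta}t^\dagger$ for subterms $t$ of type $0$, and $W(s\sigma)=_{\beta\eta}s^\dagger$ when $s$ is $M$ or an argument of a proper variable. The same holds for $N$. Note that the heads of $s_i^\dagger$ and $s_i'^\dagger$ are different, and that each is $\Phi$, $c$ or a name.

Suppose $C[d]^\circ\vec P_q=_{\beta\eta}d$. We show that
$$W_AM\,\vec P_q\ne_{\beta\eta}W_AN\,\vec P_q.\tag{6}$$
Fill hole $i$ of $C^\dagger$ with $h_i\vec g_i\vec x_i$, where $\vec g_i$ and $\vec x_i$ list the names and proper variables bound there. Call the result $H$. Applying $(-)^\circ$ to $H\vec P_q$ and replacing each $h_i$ by the constant function $d$ gives $d$. So the lnf of $H\vec P_q$ is a string followed by a term $h_i\,\vec g\,\vec Q$.

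Up to η, the entries of $\vec g$ are pairwise distinct names. This holds for every occurrence of $h_i$ in $H\vec P_q$. It is preserved by reduction, since an abstraction that is an argument of $\Phi$ is never applied, and substitution avoids capture.

Now substitute $\lambda\vec g_j\vec x_j.\,s_j^\dagger$, respectively $\lambda\vec g_j\vec x_j.\,s_j'^\dagger$, for each $h_j$. We obtain the same string followed by two different heads. This proves (6).

Finally, (6) and (2)⇒(1) show that the terms $\lambda m\Phi c.\,W_Am\,\vec P_q$ form a finite test set. They can be merged into one using
$$\lambda s\,t\,\Phi\,c.\ \Phi\lambda g.\ s\,\Phi\,(g(t\,\Phi\,c)).$$
This pairing is injective on closed terms of type $[3,0]$, since the only occurrence of $g$ marks the boundary between the two strings. ∎

## 5. Equality in $\mathcal M_2$

Now $G=\mathbb Z$. We write weights additively and give the letter $f$ the value $1$. An **affine term** is a weight term with no free variable other than $f$. A weight term $r:\mathsf w$ with free variables among $f,\vec\pi$ **vanishes** if $r[\vec p]$ has value $0$ for all affine $\vec p$.

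**Lemma 5.1.** *$M\approx_2N$ iff $M_q-N_q$ vanishes for every query $q$.*

*Proof.* By Lemma 3.5 it suffices to turn affine terms $\vec p$ that separate $M_q$ from $N_q$ into positive ones. The βη-normal forms of $M_q[\vec p]$ and $N_q[\vec p]$ are first-order terms in $f$ and the group constants. If we interpret the inverse as multiplication by $n$, their values are polynomials in $n$. These differ at $n=-1$, hence at some $n\ge0$. For such $n$, multiplication by $n$ is given by a positive term. Substituting it for the inverse affects only $\vec p$, as $M_q$ and $N_q$ are positive. ∎

To decide vanishing, we express an arbitrary affine term by unconstrained polynomial parameters and sums of unknown length. We first show how to decide identities between such expressions.

### 5.1. Higher-order polynomials

A **ring term** is a simply typed term over an atom $\mathsf s$ with constants $0,1,+,-,\times$. The **expansion** of a ring term of type $\mathsf s$ is obtained from its lnf by multiplying out at every level. It is an integer polynomial whose indeterminates are expressions
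$$x\,(\lambda\vec v_1.\,X_1)\cdots(\lambda\vec v_k.\,X_k),$$
taken up to α-equivalence, where $x$ is a variable and the $X_j$ are expansions. At higher types we expand under the abstractions. Write $S\doteq S'$ if $S$ and $S'$ have the same expansion. This relation is decidable.

**Lemma 5.2.** *If $S:\mathsf s$ and $S\not\doteq0$, then some substitution of closed ring terms gives $S$ a non-zero integer value.*

*Proof.* Let $S$ be in lnf, with $n$ variables in all. Extend them to a finite set $V$ that has $3n$ variables of each subtype of their types. Let $\mathcal X$ be the finite set of terms obtained from subterms of $S$ of type $\mathsf s$ by replacing free variables with members of $V$, not necessarily injectively.

Assign integers to the indeterminates so that distinct polynomials among $0$ and the expansions of members of $\mathcal X$ take distinct values. Let $|X|$ be the resulting value of $X\in\mathcal X$.

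For $x\in V$ define, by induction on its type,
$$\hat x\equiv\lambda F_1\cdots F_k.\ \varphi_x\big((F_j\,\hat v_1\cdots\hat v_m)_{j,\vec v}\big).$$
Here $\vec v$ ranges over all argument tuples for $F_j$ taken from $V$. We choose $\varphi_x$ to be a rational polynomial such that
$$\varphi_x\big((\,|X_j[\vec v_j:=\vec v]|\,)_{j,\vec v}\big)=|X|$$
for every $X\equiv x(\lambda\vec v_1.X_1)\cdots(\lambda\vec v_k.X_k)$ in $\mathcal X$.

These finitely many conditions are consistent. If two such terms have different expansions, then so do their $j$-th arguments for some $j$. A tuple $\vec v$ of distinct variables free in neither term then gives different entries. Hence $\varphi_x$ exists by interpolation.

By induction on the size of $X\in\mathcal X$, the substitution $x:=\hat x$ gives $X$ the value $|X|$. In particular $S$ gets a non-zero value. This value is a polynomial in the coefficients of the $\varphi_x$. It is therefore also non-zero for some choice of integer coefficients. ∎

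### 5.2. Sums of unknown length

Add an atom $\iota$ of indices and a constant $\Sigma:(\iota\to\mathsf s)\to\mathsf s$. We define two classes of types ending in $\mathsf s$ by mutual induction. The argument types of a **code type** are $\iota$ or probe types. The argument types of a **probe type** are code types.

A **sum term** is a term of probe type whose free variables have code types or type $\iota$. In its lnf every subterm of type $\iota$ is a variable, and every other argument of a variable is again a sum term.

Let $L\ge1$, and let $\eta$ assign elements of $\{1,\dots,L\}$ to the free index variables of a sum term $S$. We obtain a ring term $S^{L,\eta}$ by reading $\iota$ as $\mathsf s$ and $\Sigma h$ as $h1+\dots+hL$, and substituting $\eta$. We omit $\eta$ if it is empty. The **pattern** of $\eta$ records which variables receive equal values.

Expansion leaves the numerals in index positions untouched. So if $S^L\doteq0$, then $S$ denotes zero in the full type structure over any commutative ring, with $\iota$ interpreted as the *set* $\{1,\dots,L\}$.

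**Lemma 5.3.** *Let $S,S'$ be sum terms of the same type, and fix a pattern for their free index variables. The statement $S^{L,\eta}\doteq S'^{L,\eta}$ has the same truth value for all sufficiently large $L$ and all $\eta$ with this pattern. This truth value can be computed.*

*Proof.* We use induction on the depth to which applications of variables are nested in the lnfs. Remove the leading abstractions. By distributivity, we may write $S-S'$ as a finite sum
$$\sum_m c_m\ \Sigma_{\vec l}\ \Pi_m ,$$
where $c_m\in\mathbb Z$, the tuple $\vec l$ of summation indices depends on $m$, and $\Pi_m$ is a product of applications of variables.

Each choice of $m$ and of values $\vec n$ for $\vec l$ gives a monomial $\Pi_m^{L,\eta,\vec n}$. The expansion is zero iff the coefficient of each such monomial is zero. This coefficient is
$$\sum_{m'}c_{m'}\cdot\#\{\vec n'\ :\ \Pi_{m'}^{L,\eta,\vec n'}\doteq\Pi_m^{L,\eta,\vec n}\}.\tag{7}$$
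Two monomials agree iff their factors can be matched so that heads, index arguments and the expansions of the other arguments agree. By the induction hypothesis, for large $L$ this depends only on the pattern of $(\eta,\vec n,\vec n')$, and it does so computably.

Suppose that $(\eta,\vec n)$ takes $a$ distinct values. An extension of its pattern that involves $j$ further values is realised by exactly
$$(L-a)(L-a-1)\cdots(L-a-j+1)$$
tuples $\vec n'$. Hence, for large $L$, the coefficient (7) is a computable polynomial in $L$ that depends only on $m$ and the pattern of $(\eta,\vec n)$.

There are finitely many such polynomials, and for large $L$ every pattern extending that of $\eta$ occurs. So the statement is eventually true if all these polynomials are zero, and eventually false otherwise. ∎

### 5.3. Generic affine terms

The idea is that an affine term returns a constant plus a linear combination of values of its arguments. The constant, the coefficients and the points of evaluation depend only on the linear parts of those arguments.

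To express this, we use a mixed calculus with atoms $\mathsf w,\mathsf s,\iota$. It has the group constants on $\mathsf w$, the ring constants on $\mathsf s$, a scalar multiplication $\mathsf s\to\mathsf w\to\mathsf w$, a summation $\Sigma:(\iota\to\mathsf w)\to\mathsf w$, and a constant $\mathsf{lin}:(\mathsf w\to\mathsf w)\to\mathsf s$.

For a weight type $\tau=\tau_1\to\dots\to\tau_k\to\mathsf w$ we define, by induction, a probe type $P_\tau$, a code type $B_\tau$ and a list $C_\tau$ of code types. On lists of types these operations act entry by entry, concatenating the results. Put
$$P_\tau=C_{\vec\tau}\to B_{\vec\tau}\to\mathsf s,\qquad B_\tau=P_{\vec\tau}\to\mathsf s .$$
For each $j\le k$, the list $C_\tau$ contains the type $P_{\vec\tau}\to\iota\to\mathsf s$, followed by the types $P_{\vec\tau}\to\iota\to\kappa$ for $\kappa$ in $C_{\vec\sigma}$, where $\vec\sigma$ are the argument types of $\tau_j$. Accordingly we write a tuple of types $C_\tau$ as $\gamma=(\mu_1,\delta_1,\dots,\mu_k,\delta_k)$, each $\delta_j$ being itself a tuple.

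Define $E_\tau:C_\tau\to B_\tau\to\mathsf w\to\tau$ and $O_\tau:\tau\to P_\tau$ by
$$\begin{aligned}
O_\tau F&\equiv\lambda\vec\gamma\,\vec b.\ \mathsf{lin}\big(\lambda u.\,F(E\,\vec\gamma\,\vec b\,u)\big),\\
E_\tau\,\gamma\,b\,u&\equiv\lambda\vec F.\ b(O\vec F)\cdot u+\sum_{j=1}^k\Sigma\,\lambda l.\ \mu_j(O\vec F)\,l\cdot F_j\big(E\,(\delta_j(O\vec F)\,l)\,\vec 0\,0\big).
\end{aligned}$$
On the right, $E$ and $O$ act entry by entry on tuples at smaller types, and $\vec0$ is a tuple of zero functions.

A mixed term has a **scalar reading**: identify $\mathsf w$ with $\mathsf s$, read scalar multiplication as $\times$, and put $\mathsf{lin}\,h=h1-h0$. Let $r:\mathsf w$ be a weight term with free variables among $f,\vec\pi$. Let $S_r$ be the scalar reading of
$$r[\vec\pi:=E\,\vec\gamma\,\vec b\,f]$$
with $f:=1$, where $\vec\gamma,\vec b$ are fresh variables. It is a sum term without free index variables.

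**Proposition 5.4.** *The term $r$ vanishes iff $S_r^L\doteq0$ for all sufficiently large $L$.*

*Proof.* Concerning "⟹". Suppose $S_r^L\not\doteq0$ for some $L$. Identify $\iota$ with $\mathsf s$ and write out $\Sigma$ as a sum of $L$ terms. Lemma 5.2 gives closed ring terms $\vec\gamma,\vec b$ for which $S_r^L$ has a non-zero value.

Mixed terms now also have a **weight reading**. Read $\mathsf s$ as $\mathsf w\to\mathsf w$, with the pointwise additive operations, the identity for $1$ and composition for $\times$. Read scalar multiplication as application, and $\mathsf{lin}\,h$ as $\lambda u.\,hu-h0$.

Consider mixed lnfs whose free variables all have type $\mathsf w$. By simultaneous induction:

* one of type $\mathsf w$ denotes the same integer linear form under both readings;
* one of type $\mathsf s$ denotes a fixed integer $n$ under the scalar reading, and multiplication by $n$ under the weight reading.

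For $\mathsf{lin}(\lambda u.\,t)$, this integer is the coefficient of $u$ in $t$. The other cases are immediate.

Hence the weight readings $\vec p$ of $E\,\vec\gamma\,\vec b\,f$ are affine terms for which $r[\vec p]$ has a non-zero value.

Concerning "⟸". It suffices to show that each $r[\vec p]$ has value $0$ modulo every prime $\ell$. Fix $\ell$, and take all values in $\mathbb F_\ell$.

Write $X\simeq_\ell X'$ if the affine terms $X$ and $X'$ have the same value on all affine arguments. By Lemma 2.4, application preserves $\simeq_\ell$. Each type has finitely many classes, since terms with the same denotation in the full type structure over $\mathbb F_\ell$ are equivalent.

Put $X^0\equiv X[f:=0]$. A weight term of type $\mathsf w$ whose free variables have type $\mathsf w$ denotes a linear form in them. Giving $f$ different names in $X$ and in $\vec F$, we obtain the following equations between values:
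$$X\vec F=X\vec F^0+X^0\vec F,\qquad X^0\vec F^0=0.\tag{8}$$

Choose $L$ with $S_r^L\doteq0$, and so large that, for each subtype $\sigma$ of the types of $\vec\pi$, the closed argument tuples for $\sigma$ fall into at most $L$ classes. Let $\vec Y_{\sigma,1},\dots,\vec Y_{\sigma,L}$ be closed representatives of these classes, with repetitions if necessary. Below, $\tau=\tau_1\to\dots\to\tau_k\to\mathsf w$ is one of these subtypes.

*Claim 1. Let $X:\tau$ be affine and let $\vec Z$ be a closed argument tuple. There are $\mu_{jl}\in\mathbb F_\ell$ such that*
$$X^0\vec F=\sum_{j,l}\mu_{jl}\cdot F_j\vec Y_{\tau_j,l}\qquad\text{for all affine }\vec F\text{ with }\vec F^0\simeq_\ell\vec Z.$$

Call $(F_j\vec Y_{\tau_j,l})_{j,l}$ the *table* of such a tuple $\vec F$. By (8), we have $F_j\vec Y=F_j\vec Y^0+Z_j\vec Y$ for all affine $\vec Y$. So the table determines $\vec F$ up to $\simeq_\ell$, and hence determines $X^0\vec F$.

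Given two such tuples $\vec F,\vec F'$, form $\vec F''=\vec F+\vec F'-\vec Z$ pointwise. Then $\vec F''^{\,0}\simeq_\ell\vec Z$. The table of $\vec F''$ is the sum of the two tables, as that of $\vec Z$ is zero. Giving $f$ different names in $\vec F$ and $\vec F'$ shows that
$$X^0\vec F''=X^0(\vec F+\vec F'^0-\vec Z)+X^0(\vec F^0+\vec F'-\vec Z)=X^0\vec F+X^0\vec F'.$$
So the tables are closed under addition, and $X^0\vec F$ is an additive function of the table. Over $\mathbb F_\ell$ this is a linear functional on a subspace. Extending it to the whole space proves Claim 1.

Now use the scalar reading in the full type structure over $\mathbb F_\ell$, with $\iota$ interpreted as $\{1,\dots,L\}$. Let $\Vdash$ be the logical relation between its elements and affine terms for which, at type $\mathsf w$, $a\Vdash X$ means that $a$ is the value of $X$.

*Claim 2. For every affine $X:\tau$ there are elements $\gamma,b$ with $E\,\gamma\,b\,1\Vdash X$ and $E\,\gamma\,b\,0\Vdash X^0$.*

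Call such a pair a *code* of $X$. We use induction on $\tau$. Suppose $\vec\phi\Vdash\vec F$. If $\vec Y$ is an affine argument tuple for $\tau_j$, with codes $\vec\gamma,\vec b$, then by (8)
$$O\,\phi_j\,\vec\gamma\,\vec b=F_j\vec Y-F_j\vec Y^0=F_j^0\vec Y.$$
Hence $O\vec\phi$ determines $\vec F^0$ up to $\simeq_\ell$.

For each tuple $\omega$ that arises as such an $O\vec\phi$, choose a closed $\vec Z$ in the class it determines. Let $b(\omega)$ be the value of $X\vec Z$. Let $\mu_j(\omega)\,l$ be the coefficient $\mu_{jl}$ from Claim 1. Let $\delta_j(\omega)\,l$ be the $\gamma$-parts of codes of $\vec Y_{\tau_j,l}$. On other $\omega$, define these functions arbitrarily.

The argument $b$ of $E$ is irrelevant when $u=0$. Since $\vec Y_{\tau_j,l}$ is closed, it follows that $E\,(\delta_j(\omega)\,l)\,\vec0\,0\Vdash\vec Y_{\tau_j,l}$. Therefore, whenever $\vec\phi\Vdash\vec F$,
$$E\,\gamma\,b\,u\,\vec\phi=u\cdot X\vec F^0+X^0\vec F .$$
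For $u=0$ this is $X^0\vec F$, and for $u=1$ it is $X\vec F$ by (8). This proves Claim 2.

Finally, given affine $\vec p$, evaluate $S_r$ at codes of $\vec p$. By Claim 2 and the fundamental lemma for $\Vdash$, the result is the value of $r[\vec p]$ modulo $\ell$. It is zero, since $S_r^L\doteq0$. ∎

**Corollary 5.5.** *The relation $\approx_2$ is decidable.*

*Proof.* For each of the finitely many queries $q$, compute $r=M_q-N_q$ and apply Lemma 5.3 to $S_r$ and $0$. By Proposition 5.4 and Lemma 5.1, this decides $M\approx_2N$. ∎

### 5.4. Absence of finite test sets

We use Schwichtenberg's theorem [Sch76] in the following form: the function defined by a closed term of type $\mathsf{Nat}\to\mathsf{Nat}$ is bounded by a polynomial. Write $\underline n$ for the $n$-th Church numeral.

**Proposition 5.6.** *The type $A=(\mathsf{Nat}\to\mathsf{Nat})\to\mathsf{Nat}$ has no finite test set in $\mathcal M_2$.*

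*Proof.* For a non-empty set $I=\{n_1<\dots<n_k\}\subseteq\{1,\dots,n\}$, put
$$M_I\equiv\lambda p\,h\,z.\ p\,\underline{n_1}\,h\,(\cdots(p\,\underline{n_k}\,h\,z)).$$
Applying $M_I$ to the definable function $x\mapsto x^j$ gives $\sum_{x\in I}x^j$. These power sums determine $I$. So the $2^n-1$ terms $M_I$ are pairwise inequivalent.

Order $\Lambda^{f,c}(0)$ by the length of normal forms. By Lemma 2.4, application is monotone for the resulting preorder $\sqsubseteq$. Every member of $\Lambda^{f,c}(1)$ is $\lambda z.\,f^jz$ or $\lambda z.\,f^jc$, so $\underline m\sqsubseteq\underline n$ whenever $1\le m\le n$. With $Y\equiv\lambda x\,y\,p\,h.\ x(p\,y\,h)$ it follows that
$$M_I\ \sqsubseteq\ Y\,\underline k\,\underline n\ \sqsubseteq\ Y\,\underline n\,\underline n .$$
Thus, for closed $R:A\to\mathsf{Nat}$, the numeral $RM_I$ is at most $R(Y\underline n\,\underline n)$. The latter is bounded by a polynomial in $n$.

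A finite family of observers therefore takes only polynomially many tuples of values on the $M_I$. For large $n$ it fails to separate two of them. ∎

## 6. Conclusion

The Hierarchy Theorem reduces all notions of observation on closed terms to five non-trivial ones. Each of these now has a decision procedure, and all but the one given by the numerals admit finite test sets.

### 6.1. Contributions

The statements about $\mathcal M_2$, $\mathcal M_3$ and $\mathcal M_4$ are the new parts of Theorems 1.1 and 1.3.

The closest earlier work is Padovani's [Pad96]; see also Loader [Loa97] and Schmidt-Schauß [SS99]. With the weights erased, Theorem 3.3 is a form of Padovani's reduction to transferring terms. That reduction repeats and removes computations, which is harmless in $\mathcal M_1$ but changes the output in the finer models. The new ingredients are the cancellation of output in a group, the cost variables, and the recovery of local costs in equation (4).

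Trading ground-type arguments for concatenation is related to the order-lowering translation of Asada and Kobayashi [AK16]. Lemma 5.2 is an interpolation argument in the style of the classical completeness theorems, such as [Sta82], and we claim no novelty for it. The finite lists of evaluation points in $E_\tau$ resemble the Diller–Nahm interpretation [DN74].

### 6.2. Outlook

Our procedures are not elementary. For arbitrary input terms this is unavoidable, since βη-equality of closed Booleans is already non-elementary [Sta79]. We have not determined the complexity at a fixed type for inputs in normal form.

We also leave open the case of several ground types with constants between them. The proof of Theorem 3.3 cuts a computation at an arbitrary point and resumes it from outside, which uses the fact that all computations have the same ground type.
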